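\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\qedsymbol}{$\bullet$}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\od}{\overline{d}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Node-connectivity Augmentation of Acyclic Digraphs:\\ Frank's Conjecture and Its Exact Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Frank from 1994 states that the minimum number of new arcs making an acyclic digraph $k$-node-connected is the larger of its total out-degree deficiency and its total in-degree deficiency. We prove the conjecture for $k\leq 2$ and disprove it for every $k\geq 3$. More generally, the largest possible error of the conjectured formula is determined for every $k$ and every number $n$ of nodes; it equals $\lfloor k(k-1)/6\rfloor$ when $n\geq 5k/3$. We also show that the formula is valid whenever its value is at least $(k-1)(k+3)$, and that it is valid for every orientation of a forest.
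\end{abstract}

\section{Introduction} \label{intro}

In the directed node-connectivity augmentation problem, a digraph $D=(V,A)$ on $n$ nodes and a positive integer $k\leq n-1$ are given, and $D$ is to be made $k$-connected by adding as few arcs as possible. Here a digraph on at least $k+1$ nodes is {\bf $k$-connected} if it stays strongly connected whenever fewer than $k$ nodes are deleted. We denote the optimum by $\tau=\tau_k(D)$. Frank and Jord\'an \cite{FJ95} found a min-max formula for $\tau$ and a polynomial algorithm based on the ellipsoid method, and V\'egh and Bencz\'ur \cite{VB} gave a combinatorial algorithm. Since the formula involves families of pairs of sets, it is natural to look for classes of digraphs in which a simpler one holds.

The initial digraph $D$ will always be {\bf simple}: it has no loops and no two arcs with the same tail and the same head. Let $\delta(v)$ and $\varrho(v)$ be the out-degree and the in-degree of a node $v$ in $D$. The {\bf total out-deficiency} and the {\bf total in-deficiency} of $D$ are
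$$\sigma_o:=\sum[(k-\delta(v))^+:v\in V] \qquad\hbox{and}\qquad \sigma_i:=\sum[(k-\varrho(v))^+:v\in V],$$
where $x^+=\max\{x,0\}$. Every in-degree and out-degree of a $k$-connected digraph is at least $k$, so
$$\sigma=\sigma_k(D):=\max\{\sigma_o,\sigma_i\}$$
is a lower bound for $\tau$. For general digraphs this bound is weak, as it may be zero when $\tau$ is large. For acyclic digraphs, two classical results show it to be exact.

\begin{theorem}[Eswaran and Tarjan \cite{ET}] \label{ET}
If $D$ is an acyclic digraph on at least two nodes, then $\tau_1(D)=\sigma_1(D)$.
\end{theorem}

\begin{theorem}[Masuzawa, Hagihara, and Tokura \cite{MHT}] \label{MHT}
If $D$ is an arborescence on at least $k+1$ nodes, then $\tau_k(D)=\sigma_k(D)$.
\end{theorem}

Frank \cite{Frank94} proposed the following common generalization (see also the book of Bang-Jensen and Gutin \cite{BJG}).

\begin{conjecture}[Frank] \label{conj}
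If $D$ is an acyclic digraph on at least $k+1$ nodes, then $\tau_k(D)=\sigma_k(D)$.
\end{conjecture}

Frank and Jord\'an \cite{FJ99} obtained a partial result, for digraphs whose optimum grows by a sufficiently large amount when the target connectivity is raised from $k-1$ to $k$. We are not aware of later progress.

The conjecture already fails on five nodes. Take two sources, two sinks and a fifth node $v$. Join each source to $v$ and to both sinks, and join $v$ to both sinks. For $k=3$ we have $\sigma_o=\sigma_i=7$. On the other hand, six new arcs must leave the sinks and six must enter the sources. Parallel arcs do not increase node-connectivity, so at most four arcs serve both purposes, and hence $\tau\geq 8$.

The real question is therefore how much of the conjecture survives. Our main result answers this for all values of $n$ and $k$. In particular, the error is bounded by a function of $k$ alone.

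\begin{theorem} \label{main}
Let $1\leq k\leq n-1$. The maximum of $\tau_k(D)-\sigma_k(D)$ over all acyclic digraphs $D$ on $n$ nodes is
\begin{equation} \label{(g)}
g(n,k):=\max\left\{\, j\cdot\min\{n-k,\ k-j\}-\binom{j+1}{2}:\ j=0,1,\dots,k\right\}.
\end{equation}
\end{theorem}

\begin{corollary} \label{maincor}
{\bf (A)} Conjecture \ref{conj} holds for all acyclic digraphs on $n$ nodes if and only if $k\leq 2$ or $n=k+1$.

\medskip\noindent
{\bf (B)} Every acyclic digraph on at least $k+1$ nodes satisfies
$$\sigma\ \leq\ \tau\ \leq\ \sigma+\left\lfloor\frac{k(k-1)}{6}\right\rfloor,$$
and the upper bound is attained for every $k$ and every $n\geq 5k/3$. Moreover, $\tau<\frac43\,\sigma$.
\end{corollary}

Our second result says that counterexamples occur only when the deficiency is small. Every acyclic digraph has $\sigma\geq k(k+1)/2$, and the conjecture becomes true at about twice this value.

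\begin{theorem} \label{large}
If $D$ is an acyclic digraph on at least $k+1$ nodes with $\sigma_k(D)\geq (k-1)(k+3)$, then $\tau_k(D)=\sigma_k(D)$.
\end{theorem}

The leading term $k^2$ of the threshold is best possible (Remark \ref{threshold}). As an application, we extend Theorem \ref{MHT} from arborescences to arbitrary orientations of forests (Corollary \ref{forest}).

Apart from Menger's theorem, the only earlier result used in the proofs is the min-max theorem of Frank and Jord\'an. The difficulty is that an optimal family of set pairs in that theorem may have a complicated structure, especially when $k$ is close to $n$. We work with a more flexible lower bound, consisting of two node sets and a family of pairs. It has the form of the condition by which B\'erczi and Frank \cite{BF} characterized degree-specified augmentations preserving simplicity. In Section \ref{general} we make the two node sets as large as possible. In Section \ref{acyclic} we show that, if the digraph is acyclic, then every remaining pair has a large intersection with both node sets, which allows us to charge the pairs to the deficiencies of single nodes. Theorems \ref{main} and \ref{large} are derived in Sections \ref{gap} and \ref{sparse}, respectively.

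\subsection{Notions and notation} \label{notions}

We write $X-Y$ for set difference, and we often identify a one-element set with its element. For a function $f$ and a finite subset $S$ of its domain, let $\wt f(S):=\sum[f(s):s\in S]$. Throughout the paper,
$$N:=n-k\ (\geq 1),\qquad q_o(v):=k-\delta(v),\qquad q_i(v):=k-\varrho(v).$$
The values of $q_o$ and $q_i$ may be negative.

An ordered pair $(u,v)$ of distinct nodes is a {\bf non-arc} if $uv\notin A$. For two, not necessarily disjoint, subsets $S,T\subseteq V$, let $\od(S,T)$ be the number of non-arcs $(u,v)$ with $u\in S$ and $v\in T$. Since $\delta(v)+\od(v,V)=n-1=\varrho(v)+\od(V,v)$, we have
\begin{equation} \label{(q)}
q_o(v)=\od(v,V)-N+1 \qquad\hbox{and}\qquad q_i(v)=\od(V,v)-N+1.
\end{equation}

A {\bf one-way pair} is a pair $(X,Y)$ of disjoint non-empty subsets of $V$ such that no arc of $D$ goes from $X$ to $Y$. We call $X$ its {\bf tail-set} and $Y$ its {\bf head-set}. The {\bf demand} of the pair is
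$$p(X,Y):=k-|V-(X\cup Y)|=|X|+|Y|-N.$$
Two pairs are {\bf independent} if their tail-sets are disjoint or their head-sets are disjoint, that is, if the products $X\times Y$ belonging to them are disjoint. A (possibly empty) family of pairs is {\bf independent} if any two of its members are.

When $D$ is acyclic, we fix an ordering of $V$ in which every arc goes forward. The words {\bf first} and {\bf last} refer to this ordering.

\section{Lower bounds for arbitrary digraphs} \label{general}

In this section $D$ need not be acyclic.

\subsection{Known results}

\begin{theorem}[Frank and Jord\'an \cite{FJ95}] \label{FJ}
For every digraph $D$ on at least $k+1$ nodes, $\tau$ is equal to the maximum of $\wt p(\cF)$ over all independent families $\cF$ of one-way pairs.
\end{theorem}

By a {\bf barrier} we mean a triple $(Z,W,\cF)$ in which $Z$ and $W$ are subsets of $V$ (possibly empty or overlapping) and $\cF$ is an independent family of one-way pairs such that
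$$X\cap Z=\emptyset \quad\hbox{and}\quad Y\cap W=\emptyset \quad\hbox{for every } (X,Y)\in\cF.$$
The {\bf value} of the barrier is
\begin{equation} \label{(value)}
\wt q_o(Z)+\wt q_i(W)-\od(Z,W)+\wt p(\cF).
\end{equation}

The counting in the next proof is the one used in \cite{BF}, with deficiencies in place of prescribed degrees. For $\cF=\emptyset$ it goes back to Ore \cite{Ore}.

\begin{lemma} \label{barrier}
The maximum value of a barrier is $\tau$.
\end{lemma}

\begin{proof}
By Theorem \ref{FJ}, there is a barrier of value $\tau$ with $Z=W=\emptyset$. For the other direction, let $(Z,W,\cF)$ be any barrier and let $F$ be a set of $\tau$ arcs for which $D+F$ is $k$-connected. By the minimality of $F$, the digraph $D+F$ is simple.

At least $\wt q_o(Z)$ arcs of $F$ have their tail in $Z$, at least $\wt q_i(W)$ have their head in $W$, and at most $\od(Z,W)$ have both properties. Hence at least $\wt q_o(Z)+\wt q_i(W)-\od(Z,W)$ arcs of $F$ have their tail in $Z$ or their head in $W$.

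Let $(X,Y)\in\cF$. By Menger's theorem, $D+F$ contains $k$ openly disjoint paths from a node of $X$ to a node of $Y$. Each of them uses a node outside $X\cup Y$ or an arc from $X$ to $Y$, so $F$ has at least $p(X,Y)$ arcs from $X$ to $Y$. These arcs have their tails outside $Z$ and their heads outside $W$. By independence, no arc is counted for two members of $\cF$. Thus $|F|$ is at least \eqref{(value)}.
\end{proof}

\subsection{Extreme barriers}

Among the barriers of value $\tau$, consider those for which $|Z|+|W|$ is maximum. We call such a barrier {\bf extreme} if, subject to this, $|\cF|$ is minimum.

Reversing all arcs of $D$ preserves $\tau$, $\sigma$ and acyclicity. It turns a barrier $(Z,W,\cF)$ into the barrier $(W,Z,\{(Y,X):(X,Y)\in\cF\})$ of the same value, and it takes extreme barriers to extreme barriers. We refer to this fact as {\bf symmetry}.

For a node $v$, let $\cF_o(v)$ consist of the members of $\cF$ whose tail-set contains $v$, and let $\cF_i(v)$ consist of those whose head-set contains $v$. By independence, the head-sets of the members of $\cF_o(v)$ are pairwise disjoint, and so are the tail-sets of the members of $\cF_i(v)$.

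\begin{lemma} \label{extreme}
Let $(Z,W,\cF)$ be an extreme barrier. Then $p(X,Y)\geq 1$, $|X|\geq 2$ and $|Y|\geq 2$ for every $(X,Y)\in\cF$. Furthermore,
\begin{align}
\sum[\,|Y|-1:(X,Y)\in\cF_o(u)] &\leq N-2 &&\hbox{for every } u\in V-Z, \label{(heads)}\\
\od(u,V-W) &\leq N-2+|\cF_o(u)| &&\hbox{for every } u\in V-Z, \label{(row)}\\
\od(V-Z,v) &\leq N-2+|\cF_i(v)| &&\hbox{for every } v\in V-W. \label{(column)}
\end{align}
\end{lemma}

\begin{proof}
A member of non-positive demand could be left out without decreasing the value, so $p(X,Y)\geq 1$ for every member.

Let $u\in V-Z$. Add $u$ to $Z$ and replace each $(X,Y)\in\cF_o(u)$ by $(X-u,Y)$, discarding the pair if $X=\{u\}$. The result is again a barrier. By \eqref{(q)}, the sum of the first three terms of \eqref{(value)} changes by
$$q_o(u)-\od(u,W)=\od(u,V-W)-N+1.$$
Each member $(X,Y)$ of $\cF_o(u)$ decreases the last term by
$$\ell(X,Y):=\begin{cases} 1 & \hbox{if } |X|\geq 2,\\ |Y|+1-N & \hbox{if } X=\{u\}.\end{cases}$$
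Since $|Z|+|W|$ has grown, the new value is smaller than $\tau$. Therefore
\begin{equation} \label{(loss)}
\od(u,V-W)\leq N-2+\wt\ell(\cF_o(u)).
\end{equation}

The head-sets of the members of $\cF_o(u)$ are disjoint subsets of $V-W-u$ receiving no arc from $u$. Their total size is thus at most $\od(u,V-W)$, and \eqref{(loss)} gives
\begin{equation} \label{(loss2)}
\sum[\,|Y|-\ell(X,Y):(X,Y)\in\cF_o(u)]\leq N-2.
\end{equation}
All summands are non-negative, and a member with $X=\{u\}$ would contribute $N-1$. Hence no such member exists, and $\ell\equiv 1$. Now \eqref{(loss2)} and \eqref{(loss)} become \eqref{(heads)} and \eqref{(row)}. As $u\in V-Z$ was arbitrary, every tail-set has at least two elements. The statement on head-sets and \eqref{(column)} follow by symmetry.
\end{proof}

\section{A min-max formula for acyclic digraphs} \label{acyclic}

From now on $D$ is acyclic and, unless stated otherwise, $(Z,W,\cF)$ is an extreme barrier of $D$.

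\subsection{Preparations}

By definition, tail-sets avoid $Z$ and head-sets avoid $W$. The next lemma, on which all our upper bounds rest, shows that each of them must meet the other node set.

\begin{lemma} \label{meet}
Every member $(X,Y)$ of $\cF$ satisfies
$$|Y\cap Z|\geq p(X,Y) \qquad\hbox{and}\qquad |X\cap W|\geq p(X,Y).$$
\end{lemma}

\begin{proof}
Call the head-set of a member {\bf poor} if the first inequality fails, and call its tail-set poor if the second one fails. Suppose that poor sets exist, and choose one of smallest size among the poor sets of both kinds. By symmetry, we may assume that it is the head-set $Y$ of a member $(X,Y)$.

Let $y$ be the first node of $Y$ and let $U:=(X\cup Y)-Z-y$. No arc goes from $U$ to $y$, because $(X,Y)$ is one-way and $y$ precedes the other nodes of $Y$. Since $X\cap Z=\emptyset$ and $Y$ is poor,
$$|U|\geq |X|+|Y|-|Y\cap Z|-1\geq |X|+|Y|-p(X,Y)=N.$$

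Let $(X_1,Y_1),\dots,(X_m,Y_m)$ be the members of $\cF_i(y)$ other than $(X,Y)$, where $m\geq 0$. As $y\notin W$, inequality \eqref{(column)} applies and gives
$$\od(V-Z,y)\leq N+m-1.$$
The sets $X_1,\dots,X_m$ are pairwise disjoint subsets of $V-Z-y$ sending no arc to $y$. If each of them had a node outside $U$ (which includes the case $m=0$), then $\od(V-Z,y)\geq |U|+m\geq N+m$ would follow. Hence $X_h\subseteq U$ for some $h$.

Since $X_h$ is disjoint from $X$, we get $X_h\subseteq Y-y$. But $Y\cap W=\emptyset$, so $|X_h\cap W|=0<p(X_h,Y_h)$. Thus $X_h$ is a poor tail-set smaller than $Y$, contradicting the choice of $Y$.
\end{proof}

\begin{lemma} \label{weight}
$\wt p(\cF)\leq |W-Z|+|Z-W|$.
\end{lemma}

\begin{proof}
Let $\cF_1$ consist of the members $(X,Y)$ with $|Y|\geq|X|$. Since $|X|+|Y|\geq N+1$, such a member has $|Y|-1\geq (N-1)/2$. By \eqref{(heads)}, no node lies in the tail-sets of two members of $\cF_1$. These tail-sets are therefore disjoint subsets of $V-Z$, and Lemma \ref{meet} yields
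$$\wt p(\cF_1)\leq\sum[\,|X\cap W|:(X,Y)\in\cF_1]\leq |W-Z|.$$
By symmetry, the members with $|X|>|Y|$ have total demand at most $|Z-W|$.
\end{proof}

Next we compare $\tau$ with $\sigma_o$. Let
$$j:=k-|Z| \qquad\hbox{and}\qquad C:=\{w\in Z\cap W:\hbox{ no arc goes from } V-Z \hbox{ to } w\}.$$
By \eqref{(q)}, we have $q_i(w)-\od(Z,w)=\od(V-Z,w)-N+1$. So the value of our barrier can be written as
\begin{equation} \label{(tau)}
\tau=\wt q_o(Z)+\sum[\,\od(V-Z,w)-N+1:w\in W]+\wt p(\cF).
\end{equation}
For $w\in W$ we have $\od(V-Z,w)\leq |V-Z|=N+j$, and equality holds only if $w\in C$. Consequently,
\begin{equation} \label{(tau.upper)}
\tau\leq \wt q_o(Z)+j|W|+|C|+\wt p(\cF).
\end{equation}

\begin{lemma} \label{first}
If $\tau>\sigma_o$, then $j\geq 1$ and
\begin{equation} \label{(first)}
\tau-\sigma_o\leq j|W|-\binom{j+1}{2}.
\end{equation}
\end{lemma}

\begin{proof}
We {\bf charge} each member of $\cF$ to the last node of its tail-set. For $u\in V-Z$, let $\pi(u)$ be the total demand of the members charged to $u$. Then $\wt\pi(V-Z)=\wt p(\cF)$. The members charged to $u$ belong to $\cF_o(u)$, so their head-sets are pairwise disjoint.

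\begin{claim} \label{charge1}
$q_o(u)^+\geq\pi(u)$ for every $u\in V-Z$.
\end{claim}

\begin{proof}
Let $(X_1,Y_1),\dots,(X_m,Y_m)$ be the members charged to $u$. We may assume that $m\geq1$. No arc goes from $u$ to any of the sets
$$X_1-u,\quad Y_1,\quad Y_2\cap Z,\quad\dots,\quad Y_m\cap Z.$$
These sets do not contain $u$, and they are pairwise disjoint because $X_1$ avoids both $Y_1$ and $Z$. The first two have $N-1+p(X_1,Y_1)$ elements together, while $|Y_h\cap Z|\geq p(X_h,Y_h)$ by Lemma \ref{meet}. Hence $\od(u,V)\geq N-1+\pi(u)$, and the claim follows from \eqref{(q)}.
\end{proof}

Suppose that $j\leq -1$. Then $j|W|+|C|\leq 0$, as $C\subseteq W$. By \eqref{(tau.upper)} and Claim \ref{charge1}, we get $\tau\leq\wt q_o(Z)+\wt\pi(V-Z)\leq\sigma_o$, contrary to the hypothesis. So $j\geq 0$.

The set $V-Z$ has $N+j\geq j+1$ elements. Let $u_0,u_1,\dots,u_j$ be its last $j+1$ nodes, indexed so that exactly $h$ nodes of $V-Z$ come after $u_h$.

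\begin{claim} \label{charge2}
$q_o(u_h)\geq \pi(u_h)+j-h+|C|$ for $h=0,1,\dots,j$.
\end{claim}

\begin{proof}
At most $h$ arcs go from $u_h$ to $V-Z$. Within $Z$, the node $u_h$ sends no arc to $C$, and it sends no arc to the sets $Y\cap Z$ belonging to the members $(X,Y)$ charged to it. The latter sets are pairwise disjoint, and their total size is at least $\pi(u_h)$ by Lemma \ref{meet}. They are also disjoint from $C$, since head-sets avoid $W$. Therefore $\delta(u_h)\leq h+|Z|-|C|-\pi(u_h)$, which is the required inequality.
\end{proof}

Apply Claim \ref{charge2} to $u_0,\dots,u_j$ and Claim \ref{charge1} to the other nodes of $V-Z$. We obtain
$$\sigma_o\geq \wt q_o(Z)+\wt p(\cF)+\binom{j+1}{2}+|C|.$$
Subtracting this from \eqref{(tau.upper)} gives \eqref{(first)}. The right-hand side of \eqref{(first)} vanishes for $j=0$, so $j\geq 1$.
\end{proof}

\subsection{The formula}

For acyclic digraphs, Theorem \ref{FJ} can now be replaced by a formula in which, besides $\sigma$, only small barriers occur.

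\begin{theorem} \label{minmax}
Let $D$ be an acyclic digraph on at least $k+1$ nodes. Then $\tau$ is the larger of $\sigma$ and the maximum value of a barrier $(Z,W,\cF)$ satisfying
\begin{equation} \label{(small)}
|Z|\leq k-1,\qquad |W|\leq k-1,\qquad \wt p(\cF)\leq |W-Z|+|Z-W|.
\end{equation}
Moreover, if $\tau>\sigma$, then every extreme barrier satisfies \eqref{(small)}.
\end{theorem}

\begin{proof}
Both $\sigma$ and the value of any barrier are at most $\tau$, so it is enough to prove the last statement. If $\tau>\sigma$, then Lemma \ref{first} gives $|Z|\leq k-1$, and $|W|\leq k-1$ follows by symmetry. The third inequality is Lemma \ref{weight}.
\end{proof}

Let $\tau^\circ$ be the minimum number of new arcs that turn $D$ into a \emph{simple} digraph with all in-degrees and out-degrees at least $k$. Finding $\tau^\circ$ is a degree-constrained subgraph problem in a bipartite graph, and $\sigma\leq\tau^\circ\leq\tau$. Although $\tau-\sigma$ can be quadratic in $k$, all but a linear part of it comes from this degree problem.

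\begin{corollary} \label{degrees}
For every acyclic digraph on at least $k+1$ nodes, $\tau\leq\tau^\circ+2k-2$.
\end{corollary}

\begin{proof}
We may assume that $\tau>\sigma$. In the proof of Lemma \ref{barrier}, the count of the arcs with tail in $Z$ or head in $W$ used only the degree bounds and simplicity. Hence $\wt q_o(Z)+\wt q_i(W)-\od(Z,W)\leq\tau^\circ$. By \eqref{(small)}, we also have $\wt p(\cF)\leq 2k-2$.
\end{proof}

\begin{remark}
The family $\cF$ cannot be omitted from Theorem \ref{minmax}, as $\tau$ may exceed $\tau^\circ$. Let $k=7$ and $V=\{1,\dots,10\}$, and let $D$ have all arcs $uv$ with $u<v$ except for
$$(1,2),\ (1,3),\ (2,5),\ (4,5),\ (5,6),\ (6,7),\ (6,9),\ (8,10),\ (9,10).$$
Then $|A|=36$. These nine non-arcs, together with
$$(2,1),\ (3,1),\ (3,2),\ (4,3),\ (5,4),\ (7,4),\ (7,6),\ (8,7),\ (9,8),\ (10,8),\ (10,9),$$
form a digraph in which every in-degree and out-degree is $2$. Its complement is $7$-regular and contains $D$, so $\tau^\circ\leq 70-36=34$. However, the barrier with $Z=\{6,8,9,10\}$, $W=\{1,2,3,5\}$ and the single pair $(\{5,7\},\{4,6\})$ has value $25+25-16+1=35$.
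\end{remark}

\section{The largest error} \label{gap}

In this section we prove Theorem \ref{main} and Corollary \ref{maincor}. Let
$$f(h):=h\cdot\min\{N,\ k-h\}-\binom{h+1}{2},$$
so that $g(n,k)=\max\{f(h):0\leq h\leq k\}\geq f(0)=0$.

\subsection{The upper bound}

Lemma \ref{first} suffices when $n$ is large. When $n$ is close to $k$, a second estimate is needed.

\begin{lemma} \label{second}
Let $\mu:=n-|Z|-|W|$. If $\tau>\sigma_o$, then $\mu\geq 1$ and
$$\tau-\sigma_o\leq \mu N-\binom{\mu+1}{2}.$$
\end{lemma}

\begin{proof}
By \eqref{(tau)} and \eqref{(q)},
\begin{align*}
\tau&=\wt q_o(Z)+\od(V-Z,W)-(N-1)|W|+\wt p(\cF),\\
\sigma_o\geq\wt q_o(V)&=\wt q_o(Z)+\od(V-Z,V)-(N-1)|V-Z|.
\end{align*}
Taking the difference, we get
\begin{equation} \label{(second)}
\tau-\sigma_o\leq (N-1)\mu-\od(V-Z,V-W)+\wt p(\cF).
\end{equation}

We exhibit two kinds of non-arcs from $V-Z$ to $V-W$. First, let $M:=V-(Z\cup W)$. Since $D$ is acyclic, at least $\binom{|M|}{2}$ non-arcs have both ends in $M$. Second, for $(X,Y)\in\cF$, every element of $(X\cap W)\times(Y\cap Z)$ is a non-arc from $W-Z$ to $Z-W$. By Lemma \ref{meet}, this product has at least $p(X,Y)^2\geq p(X,Y)$ elements, and the products belonging to distinct members are disjoint. Hence
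$$\od(V-Z,V-W)\geq\binom{|M|}{2}+\wt p(\cF),$$
and \eqref{(second)} gives $0<\tau-\sigma_o\leq (N-1)\mu-\binom{|M|}{2}$. This forces $\mu\geq 1$. As $|M|\geq\mu$, we conclude that
$$\tau-\sigma_o\leq (N-1)\mu-\binom{\mu}{2}=\mu N-\binom{\mu+1}{2},$$
as required.
\end{proof}

\begin{lemma} \label{upper}
Every acyclic digraph on $n\geq k+1$ nodes satisfies $\tau-\sigma\leq g(n,k)$.
\end{lemma}

\begin{proof}
We may assume that $\tau>\sigma$ and, by symmetry, that $|W|\leq|Z|$. By Lemma \ref{first}, the number $j=k-|Z|$ satisfies $1\leq j\leq k$. Note that $|W|\leq k-j$ and $\tau-\sigma\leq\tau-\sigma_o$.

\medskip\noindent
{\bf Case 1.} \ $|W|\leq N$.

\medskip
Now $|W|\leq\min\{N,k-j\}$, and Lemma \ref{first} gives $\tau-\sigma\leq f(j)$.

\medskip\noindent
{\bf Case 2.} \ $|W|>N$.

\medskip
In this case $\mu=N+j-|W|<j$. Therefore $k-\mu>k-j\geq|W|>N$, that is, $\min\{N,k-\mu\}=N$. Lemma \ref{second} gives $1\leq\mu<k$ and $\tau-\sigma\leq f(\mu)$.
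\end{proof}

\subsection{The extremal digraphs}

\begin{lemma} \label{lower}
For every $n\geq k+1$ and $1\leq j\leq k-1$, there is an acyclic digraph on $n$ nodes with
$$\sigma=k(k-j)+\binom{j+1}{2} \qquad\hbox{and}\qquad \tau-\sigma\geq f(j).$$
\end{lemma}

\begin{proof}
Let $a:=k-j$ and $b:=\min\{N,a\}$. Partition $V$ into three sets $W$, $M$ and $Z$ with
$$|W|=b,\qquad |Z|=a,\qquad |M|=n-a-b=N+j-b\geq j.$$
Let $D$ consist of a transitive tournament on $M$, all arcs from $W$ to $M\cup Z$, and all arcs from $M$ to $Z$. This digraph is acyclic.

The nodes of $Z$ have out-degree $0$, and the nodes of $W$ have out-degree $n-b\geq k$. The out-degrees in $M$ are $a,a+1,\dots,a+|M|-1$. As $|M|\geq j=k-a$, we get $\sigma_o=ka+\binom{j+1}{2}$.

We claim that $\sigma_i=\sigma_o$. If $b=a$, then $D$ is isomorphic to its reverse. If $b<a$, then $b=N$, so every out-degree is at most $n-b=k$ and every in-degree is at most $n-a<k$. In this case both $\sigma_o$ and $\sigma_i$ are equal to $kn-|A|$.

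Finally, the barrier $(Z,W,\emptyset)$ has value $ka+kb-ab=ka+jb$. By Lemma \ref{barrier}, $\tau-\sigma\geq jb-\binom{j+1}{2}=f(j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{upper}, we have $0\leq\tau-\sigma\leq g(n,k)$ for every acyclic digraph on $n$ nodes. This settles the case $g(n,k)=0$. If $g(n,k)>0$, then, since $f(0)=0$ and $f(k)<0$, the maximum in \eqref{(g)} is attained at some $j$ with $1\leq j\leq k-1$. For this $j$, the digraph of Lemma \ref{lower} has $\tau-\sigma=g(n,k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
We start with Part (B). For every $j\in\{0,\dots,k\}$,
\begin{equation} \label{(sixth)}
f(j)\leq j(k-j)-\binom{j+1}{2}=\frac{k(k-1)-(k-3j)(k-3j-1)}{6}.
\end{equation}
A product of two consecutive integers is non-negative, so $g(n,k)\leq\lfloor k(k-1)/6\rfloor$. For $j=\lfloor k/3\rfloor$, the product $(k-3j)(k-3j-1)$ is $0$ or $2$. The right-hand side of \eqref{(sixth)}, being an integer, is then equal to $\lfloor k(k-1)/6\rfloor$. If $n\geq 5k/3$, then $N\geq\lceil 2k/3\rceil=k-j$, so equality holds in \eqref{(sixth)} for this $j$.

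The last $k$ nodes of an acyclic digraph have out-degrees at most $k-1,\dots,1,0$, respectively. Hence $\sigma\geq k(k+1)/2$, and $\tau-\sigma\leq k(k-1)/6<\sigma/3$.

For Part (A), note that $g(n,k)=0$ for $k\leq 2$ by Part (B). If $N=1$, then $f(j)\leq j-\binom{j+1}{2}\leq 0$ for every $j$, so again $g(n,k)=0$. If $k\geq 3$ and $N\geq 2$, then $g(n,k)\geq f(1)\geq 1$.
\end{proof}

\section{Digraphs of large deficiency} \label{sparse}

The error $\tau-\sigma$ can be positive only when $\tau$ is attained by a small barrier. The value of such a barrier is bounded in terms of $k$, and this yields our second main result.

\begin{proof}[Proof of Theorem \ref{large}]
Suppose that $\tau>\sigma$, and let $(Z,W,\cF)$ be an extreme barrier. By Theorem \ref{minmax}, it satisfies \eqref{(small)}. Hence
$$\wt q_o(Z)+(k-|Z|)|W|\leq k|Z|+(k-|Z|)|W|=k^2-(k-|Z|)(k-|W|)\leq k^2-1,$$
and \eqref{(tau.upper)} gives
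\begin{equation} \label{(ksquare)}
\tau\leq k^2-1+|Z\cap W|+\wt p(\cF).
\end{equation}
Using \eqref{(small)} again, we have $|Z\cap W|+\wt p(\cF)\leq|Z\cup W|\leq 2k-2$. Therefore $\sigma<\tau\leq k^2+2k-3=(k-1)(k+3)$, contrary to the hypothesis.
\end{proof}

\begin{remark} \label{threshold}
For $k\geq 3$ and $n\geq k+2$, the digraph of Lemma \ref{lower} with $j=1$ has $\tau>\sigma=k^2-k+1$. So the threshold in Theorem \ref{large} cannot be lowered by more than a term linear in $k$.
\end{remark}

Digraphs with few arcs have large deficiency. This leads to the following extension of Theorem \ref{MHT}.

\begin{corollary} \label{forest}
Let $D=(V,A)$ be an acyclic digraph on $n\geq k+1$ nodes. Then $\tau=\sigma$ holds in each of the following cases.

\medskip\noindent
{\bf (A)} $|A|\leq kn-(k-1)(k+3)$.

\medskip\noindent
{\bf (B)} $D$ is an orientation of a forest.
\end{corollary}

\begin{proof}
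We have $\sigma\geq\wt q_o(V)=kn-|A|$, so Part (A) follows from Theorem \ref{large}.

In Part (B), $|A|\leq n-1$ and hence $\sigma\geq (k-1)n+1$. For $n\geq k+3$ we can apply Theorem \ref{large}, and for $n=k+1$ we can apply Corollary \ref{maincor}. It remains to consider $n=k+2$, that is, $N=2$. Suppose that $\tau>\sigma$ and take an extreme barrier $(Z,W,\cF)$. Every head-set has at least two elements by Lemma \ref{extreme}, so \eqref{(heads)} implies that $\cF$ is empty. Then \eqref{(ksquare)} and $|Z|\leq k-1$ give
$$\tau\leq k^2+k-2<(k-1)(k+2)+1\leq\sigma,$$
a contradiction.
\end{proof}

\end{document}
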